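\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pr}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dp}{\Delta_{p,\gamma}}
\newcommand{\met}{\mathsf{g}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Global uniqueness in the inverse boundary value problem for doubly nonlinear parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of the smooth positive coefficients in
\[
\epsilon(x)\pr_tu^m-\nabla\cdot\bigl(\gamma(x)|\nabla u|^{p-2}\nabla u\bigr)=0\quad\text{in }(0,T)\times\Omega .
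\]
We prove that the lateral Cauchy data determine $\epsilon$ and $\gamma$ for every $T>0$, on every smooth bounded domain of dimension $n\ge2$, and for all $p>1$ and $m>0$ for which the equation is nonlinear. No structural condition is placed on the coefficients. If $m\ne p-1$, measurements on an arbitrary open part of the boundary suffice. The proof linearizes the equation away from the critical points of a background solution. An $L^1$ contraction estimate moves the data into the interior, where a local form of the boundary control method applies. For $m=p-1$ the background is a rapidly growing solution, and the local step is quantitative.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded connected open set with smooth boundary. For $T>0$, $1<p<\infty$ and $m>0$, we consider nonnegative solutions of
\begin{equation}\label{eq:main}
\epsilon(x)\pr_tu^m-\nabla\cdot\bigl(\gamma(x)|\nabla u|^{p-2}\nabla u\bigr)=0\qquad\text{in }(0,T)\times\Omega .
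\end{equation}
All coefficients in this paper belong to $C^\infty(\overline\Omega)$ and are strictly positive on $\overline\Omega$.

Equation \eqref{eq:main} describes slow diffusion when $m<p-1$ and fast diffusion when $m>p-1$. For $m=p-1$ it is Trudinger's equation. The porous medium equation and the parabolic $p$-Laplace equation are the cases $p=2$, $m<1$ and $m=1$.

Given a nonempty open set $\Gamma\subset\pr\Omega$, the measurements are the \emph{lateral Cauchy data}
\[
\mathcal C^{\Gamma,T}_{\epsilon,\gamma}=\left\{\bigl(g,\ \gamma|\nabla u|^{p-2}\pr_\nu u|_{(0,T)\times\Gamma}\bigr):
\begin{array}{l}
u\ge0\text{ is a weak solution of \eqref{eq:main}, }u(0,\cdot)=0,\\
g=u|_{[0,T]\times\pr\Omega}\text{ is smooth and vanishes off }\Gamma
\end{array}\right\}.
\]

C\^arstea and Ghosh \cite{CG} proved that the data on the whole boundary determine $\epsilon$ and $\gamma$ when $p\ne2$ and $m>p-1$, provided that either $n=2$ and $\Omega$ is simply connected, or $n\ge3$ and $\gamma$ is constant in a known direction. The porous medium equation was treated in \cite{CGN,CGU}, the second paper with partial data. For the linear case $(p,m)=(2,1)$, see \cite{CK}. For the weighted $p$-Laplace equation, boundary determination is due to Salo and Zhong \cite{SZ}, uniqueness in the plane to C\^arstea and Feizmohammadi \cite{CF}, and local rigidity in higher dimensions to Lin and Lin \cite{LL}. Very recently Qiu, Xu, Zhao and Zhou \cite{QXZZ} proved global uniqueness for $n\ge3$; they report that a preprint of Colbrook states the same result. These last results concern $\gamma$ alone, with data on the whole boundary, and we do not use them.

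Our first result removes the restrictions in \cite[Theorem 1.1]{CG} on the exponents, the domain and the conductivity.

\begin{thm}\label{thm:full}
Let $n\ge2$, $T>0$, $1<p<\infty$ and $m>0$, with $(p,m)\ne(2,1)$. If
\[
\mathcal C^{\pr\Omega,T}_{\epsilon,\gamma}=\mathcal C^{\pr\Omega,T}_{\tilde\epsilon,\tilde\gamma},
\]
then $\epsilon=\tilde\epsilon$ and $\gamma=\tilde\gamma$ in $\Omega$.
\end{thm}

The second result needs only a piece of the boundary.

\begin{thm}\label{thm:partial}
Let $n\ge2$, $1<p<\infty$, $m>0$, and let $\Gamma\subset\pr\Omega$ be open and nonempty. Assume one of the following.
\begin{enumerate}
\item $m\ne p-1$, and $\mathcal C^{\Gamma,T}_{\epsilon,\gamma}=\mathcal C^{\Gamma,T}_{\tilde\epsilon,\tilde\gamma}$ for some $T>0$.
\item $m=p-1$, and $\mathcal C^{\Gamma,T}_{\epsilon,\gamma}=\mathcal C^{\Gamma,T}_{\tilde\epsilon,\tilde\gamma}$ for every $T>0$.
\end{enumerate}
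Then $\epsilon=\tilde\epsilon$ and $\gamma=\tilde\gamma$ in $\Omega$.
\end{thm}

We do not settle the case in which $m=p-1$, $\Gamma\ne\pr\Omega$ and only one finite $T$ is available. Nor do we address the elliptic problem of \cite[Theorem 1.2]{CG}, since our argument uses time-dependent perturbations.

The proof begins with a change of variables that introduces a damping term. The stationary solutions of the damped equation may have critical points, but every component of their noncritical set reaches $\Gamma$. We linearize on this set only. The $L^1$ contraction property then transports the measurements through any connected region where the coefficients are known to agree, and a local argument enlarges that region. If $m=p-1$, time cannot be rescaled, and stationary states are out of reach for finite $T$. With damping of size $h^{-p}$, however, they are reached up to an error $\exp(-ch^{-p})$, which is far below their size $\exp(-C/h)$. We show that this accuracy is enough. The linearized operator then contains a potential of size $1/h$, which separates $\epsilon$ from $\gamma$.

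Several ingredients come from earlier work. The stationary solutions correspond to the separated solutions of \cite{CG}. Linearization at a noncritical solution, and the use of the form of the linearized matrix to remove the coordinate ambiguity, go back to \cite{CF}; see also \cite{LL,QXZZ}. Local limits of difference quotients and continuation by interior balls appear in \cite{QXZZ}. The local step is a version of Belishev's boundary control method \cite{Be,KKL}, based on Tataru's theorem \cite{Ta}, with a regularization as in \cite{Ok}. That exponentially accurate data can determine a layer exactly is the principle of Simon's local uniqueness theorem \cite{Si}.

Section~\ref{sec:setting} contains the forward theory. Sections~\ref{sec:reduction} and~\ref{sec:critical} construct the background solutions, and Section~\ref{sec:lin} linearizes at them. The local linear problem is solved in Section~\ref{sec:local}. The two theorems are proved in Section~\ref{sec:proofs}.

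\section{The parabolic setting and comparison}\label{sec:setting}

We write $J(\xi)=|\xi|^{p-2}\xi$, $b(u)=|u|^{m-1}u$, $\Dp u=\nabla\cdot(\gamma J(\nabla u))$, and
\[
A[u]=\gamma\,DJ(\nabla u)=\gamma|\nabla u|^{p-2}\Bigl(I+(p-2)\frac{\nabla u\otimes\nabla u}{|\nabla u|^2}\Bigr).
\]
A tilde marks the corresponding object for $(\tilde\epsilon,\tilde\gamma)$. The positive constants $c,C,N$ may change from line to line. For $\kappa\ge0$ and a bounded interval $I$, consider
\begin{equation}\label{eq:damped}
\epsilon(\pr_t+\kappa)b(U)-\Dp U=F\qquad\text{in }I\times\Omega .
\end{equation}

\begin{dfn}
A weak solution is a distributional solution $U\in L^p(I;W^{1,p}(\Omega))\cap C(\overline I;L^{m+1}(\Omega))$. When $F=0$, its flux on $\Gamma$ is the distribution
\[
\varphi\mapsto\iint\gamma J(\nabla U)\cdot\nabla\varphi+\epsilon b(U)(\kappa\varphi-\pr_t\varphi),\qquad\varphi\in C_c^\infty(I\times(\Omega\cup\Gamma)).
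\]
\end{dfn}

Weak solutions exist for bounded sources, bounded initial values and smooth lateral values \cite{AL}. The weight $\epsilon$ only changes the measure in the time discretization used there. We use Otto's method \cite{Ot} for comparison; for Trudinger's equation with time-dependent data, see also \cite{ALP}.

\begin{prop}\label{prop:comp}
Let $U_1,U_2$ be weak solutions on $(t_1,t_2)$, with sources $F_j\in L^1$ and lateral values $g_j$. Suppose that, on each compact subinterval, either
\begin{enumerate}
\item[(i)] $g_1(t)\le g_2(t')$ whenever $|t-t'|$ is small enough, or
\item[(ii)] $g_1=g_2=g\ge0$ is smooth and $|\pr_tg|\le Cg$.
\end{enumerate}
Then $e(t)=\int_\Omega\epsilon\,(b(U_1(t))-b(U_2(t)))_+\,dx$ satisfies
\[
e(t_2)\le e^{-\kappa(t_2-t_1)}e(t_1)+\iint(F_1-F_2)_+ .
\]
\end{prop}

\begin{proof}
Assume (i), and put $H_\delta(r)=\min(1,r_+/\delta)$. For $t$ near $t'$, the function $H_\delta(U_1(t)-U_2(t'))$ has zero trace. Multiply it by a nonnegative cutoff in $(t,t')$. Use the product as a test function for $U_1$ in the variable $t$, and for $U_2$ in the variable $t'$, and subtract. The gradient terms have a favourable sign because $J$ is monotone. The time derivatives are handled by the chain rule \cite[Lemma 1]{Ot}. As $\delta\to0$ we obtain, near the diagonal and in the sense of distributions,
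\[
(\pr_t+\pr_{t'}+\kappa)\int_\Omega\epsilon\,\bigl(b(U_1(t))-b(U_2(t'))\bigr)_+\le\int_\Omega(F_1(t)-F_2(t'))_+ .
\]
Concentrating the cutoff on $t=t'$ gives the claim.

Assume (ii). By continuity in time and subdivision, it suffices to treat an interior interval $[t_1,t_2]$ with $C|p-1-m|(t_2-t_1)\le1/2$. For $\lambda>1$, the function $\lambda U_2(t_1+\lambda^{p-1-m}(t-t_1))$ solves \eqref{eq:damped} with a source that tends to $F_2$ in $L^1$ as $\lambda\to1$. For $\lambda$ near $1$, its lateral value is at least $\lambda^{1/4}g(t)$. Thus (i) applies, and we let $\lambda\to1$.
\end{proof}

In particular, solutions with data as in (ii) are unique. Part (i) also holds in subdomains. Next we need a small perturbation estimate in the spirit of \cite{Sa}.

\begin{lem}\label{lem:small}
Let $D'\Subset D$ be concentric balls, either inside $\Omega$ or small and centred on $\pr\Omega$. Let $I'\Subset I$, $Q=I\times(D\cap\Omega)$ and $Q'=I'\times(D'\cap\Omega)$. Suppose that $U\in C^\infty(\overline Q)$ solves \eqref{eq:damped}, with $U\ge c_0$ and $|\nabla U|\ge c_0>0$. For each $k$ there are $N,\delta_0,C$ with the following property. If $U'$ is a weak solution in $Q$ with source $F'$, and
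\[
\|U'-U\|_{L^\infty(Q)}+\|F'-F\|_{C^N(Q)}+\|U'-U\|_{C^N(I\times(D\cap\pr\Omega))}\le\delta\le\delta_0,
\]
then $\|U'-U\|_{C^k(Q')}\le C\delta$. The constants are uniform under bounds for $1/c_0$, $\kappa$, $1/\epsilon$, $1/\gamma$, and finitely many derivatives of $U,\epsilon,\gamma$ and the boundary.
\end{lem}

\begin{proof}
Put $V=U'-U$. The function $\epsilon b(U')$ lies between two positive constants, and solves an equation of $p$-Laplace type with bounded lower order terms. By the local estimates of \cite[Chapters III and IV]{DiB}, $V$ is uniformly H\"older continuous on smaller cylinders, up to the lateral boundary. Let $\beta\in(0,1)$ be the exponent in $x$. By Proposition~\ref{prop:comp}(i), $V$ is a viscosity solution of
\[
\pr_tV=\operatorname{tr}\bigl(a(t,x,V,\nabla V)D^2V\bigr)+O(\delta+|\nabla V|)
\]
with respect to test functions whose gradient is at most $c_0/2$. On that range $a$ is smooth and uniformly positive. The usual boundary barriers have gradient $O(\delta)$, so they give $|V(t,x)-V(t,y)|\le C\delta|x-y|$ when $y\in\pr\Omega$.

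We now use the Ishii--Lions argument \cite{IL}. Fix $(t_1,x_1)$, and put $r=|x-y|$ and $\omega(r)=r-r^{1+\beta/2}$. On a small fixed neighbourhood consider
\[
V(t,x)-V(t,y)-L\delta\,\omega(r)-K\delta\bigl(|x-x_1|^2+|y-x_1|^2+|t-t_1|^2\bigr).
\]
We choose $K$ large, then $L$ large, then $\delta_0$ so that $L\delta_0$ is small. Suppose that the maximum is positive. It is then attained at interior points with $0<r\le C/L$, and the last term is at most $Cr^\beta$ in absolute value. Hence the two test gradients, which are $O(L\delta)$, differ by $O(r^{\beta/2})$. So do the two values $a_x,a_y$ of $a$. The theorem on sums gives
\[
0\le cL\delta\,\omega''(r)+CL\delta\,r^{-1}|a_x-a_y|^2+CL\delta\le L\delta\bigl(-cr^{\beta/2-1}+Cr^{\beta-1}+C\bigr),
\]
which is false for large $L$. Thus $|\nabla V|\le L\delta$ on a smaller cylinder.

There the equation for $U'$ is uniformly parabolic, and classical theory \cite{LSU} bounds its higher derivatives. Schauder estimates for the linear equation satisfied by $V$ finish the proof.
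\end{proof}

\section{Reduction to a damped equation}\label{sec:reduction}

Call a lateral value $g$ on $[0,S]$ \emph{admissible} if it satisfies Proposition~\ref{prop:comp}(ii) and vanishes at time $0$ and off $\Gamma$.

\begin{lem}\label{lem:scale}
Assume $\mathcal C^{\Gamma,T}_{\epsilon,\gamma}=\mathcal C^{\Gamma,T}_{\tilde\epsilon,\tilde\gamma}$, and let $\kappa>0$. Let $S>0$ be arbitrary if $m\ne p-1$, and let $S=T$ otherwise. For admissible $g$, the two solutions of \eqref{eq:damped} on $(0,S)$ with $F=0$ and zero initial value have the same flux on $\Gamma$.
\end{lem}

\begin{proof}
Set $\lambda(s)=\lambda_0e^{\kappa s/m}$ and $t(s)=\int_0^s\lambda^{m+1-p}$, where $\lambda_0>0$ is chosen so that $t(S)=T$. Then $U$ solves \eqref{eq:damped} if and only if $u(t(s),x)=\lambda(s)U(s,x)$ solves \eqref{eq:main}. The fluxes differ by the factor $\lambda^{p-1}$, and admissibility is preserved. By Proposition~\ref{prop:comp}, the solutions are nonnegative and unique.
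\end{proof}

Let $g_0\in C_c^\infty(\Gamma)$ be nonnegative and not identically zero. The stationary problem
\begin{equation}\label{eq:stat}
\Dp w=\kappa\epsilon w^m\quad\text{in }\Omega,\qquad w|_{\pr\Omega}=g_0,
\end{equation}
has a unique nonnegative solution, obtained by minimizing the energy. It satisfies $w\le\max g_0$ and belongs to $C^{1,\beta}(\overline\Omega)$, with bounds uniform for $\kappa\le1$ \cite{Lie}. It is smooth on
\[
G(w)=\{x\in\overline\Omega:w(x)>0,\ \nabla w(x)\ne0\}.
\]
Part (a) of the next lemma adapts an argument of Damascelli and Sciunzi \cite{DS}.

\begin{lem}\label{lem:components}
\begin{enumerate}
\item[(a)] The closure of each component of $G(w)\cap\Omega$ meets $G(w)\cap\Gamma$.
\item[(b)] $G(w)$ is dense in $\{w>0\}$.
\item[(c)] For each $x\in\Omega$, we have $w(x)>0$ when $\kappa$ is small enough.
\end{enumerate}
\end{lem}

\begin{proof}
The unweighted $p$-Laplacian of $w$ is bounded. By \cite[Theorem 2.1]{CM}, a solution of the $p$-Laplace equation with right-hand side in $L^2_{\rm loc}$ has $J(\nabla w)\in W^{1,2}_{\rm loc}$. Hence $X=\gamma J(\nabla w)\in W^{1,2}_{\rm loc}(\Omega)\cap C(\overline\Omega)$.

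Let $O$ be a component. Interior zeros of $w$ are critical points, so $X=0$ on $\pr O\cap\Omega$. Truncating each component of $X$ near zero shows that $\nabla\cdot(\mathbf 1_OX)=\mathbf 1_O\kappa\epsilon w^m$. The field $\mathbf 1_OX$ extends continuously to $\overline\Omega$, and therefore
\[
0<\int_O\kappa\epsilon w^m=\int_{\overline O\cap\pr\Omega}X\cdot\nu .
\]
So $\pr_\nu w>0$ at some point of $\overline O\cap\pr\Omega$. Since $w\ge0$, this forces $g_0>0$ there, which proves (a).

By \eqref{eq:stat}, $w$ cannot equal a positive constant on an open set. This is (b). As $\kappa\to0$, $w$ converges in $C^1$ to the solution with $\kappa=0$, which is positive in $\Omega$ by Harnack's inequality. This gives (c).
\end{proof}

Let $U$ be a bounded nonnegative solution of \eqref{eq:damped} on $I$, with $F=0$ and lateral value $g_0$. A relatively open set $G\subset\overline\Omega$ is \emph{regular} for $U$ if $U$ is smooth and positive, with $\nabla U\neq0$, on $I\times G$. We write $U[f,F]$ for the solution with the same initial value as $U$, lateral value $g_0+f$ and source $F$.

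\begin{dfn}\label{def:matched}
Two such solutions $U,\tilde U$ are \emph{matched} if the following holds for all $f\in C_c^\infty(I\times\{g_0>0\})$ and all sufficiently small $\delta>0$.
\begin{enumerate}
\item[(M1)] $U[\delta f,0]$ and $\tilde U[\delta f,0]$ have the same flux on $\Gamma$.
\item[(M2)] If $G$ is regular for $U$ and $F\in C_c^\infty(I\times G)$, then $\|U[\delta f,\delta F]-U\|_{L^\infty}=O(\delta)$. The same is true for $\tilde U$.
\end{enumerate}
\end{dfn}

\begin{prop}\label{prop:statmatched}
Under the hypotheses of Theorem~\ref{thm:partial}, the solutions $w,\tilde w$ of \eqref{eq:stat} are matched on $I=(0,1)$, for every $\kappa>0$.
\end{prop}

\begin{proof}
The functions $w\pm C\delta$ solve \eqref{eq:damped} with sources $\kappa\epsilon(b(w\pm C\delta)-b(w))$. For large $C$ they are barriers for $w[\delta f,\delta F]$, because $w$ has a positive lower bound on the support of $F$. This proves (M2).

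Put $U=w[\delta f,0]$, and extend it by $w$ to negative times. Let $\eta$ be smooth, with $\eta(0)=0$, $0<\eta\le1$ on $(0,\infty)$, and $\eta=1$ on $[1,\infty)$. Let $U_k$ be the solution on $(-k,1)$ with zero initial value and lateral value $\eta(t+k)g_0+\delta f$. By Lemma~\ref{lem:scale}, $U_k$ and $\tilde U_k$ have the same flux.

The $U_k$ are uniformly bounded, and Proposition~\ref{prop:comp} gives $\|b(U_k(t))-b(U(t))\|_{L^1}\le Ce^{-\kappa k}$ on $I$. We apply Minty's argument. Let $g$ be a smooth extension of $g_0+\delta f$, and let $0\le\zeta\in C_c^\infty(I)$. Testing both equations with $\zeta(U_k-g)$ and $\zeta(U-g)$ gives
\[
\iint\zeta\gamma\,\bigl(J(\nabla U_k)-J(\nabla U)\bigr)\cdot\nabla(U_k-U)\to0 .
\]
So the gradients converge in $L^p$, locally in time, and the fluxes converge. This proves (M1).
\end{proof}

\section{Asymptotics in the case $m=p-1$}\label{sec:critical}

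In this section $m=p-1$, $\Gamma=\pr\Omega$ and $\kappa=mh^{-p}$, with $h\to0^+$. Extend $\mu=(\epsilon/\gamma)^{1/p}$ to a smooth positive function on $\R^n$ that is constant outside a ball. Let $d_\mu$ be the distance of the metric $\mu^2|dx|^2$.

Let $\ell:[0,r]\to\overline\Omega$ be the unit speed inward normal geodesic from a point $y_0\in\pr\Omega$. Assume that $d_\mu(\ell(r),\pr\Omega)=r$; the value $r=0$ is allowed. On $\pr\Omega$ put $\psi(y)=\delta_1|y-y_0|^2$, with $\delta_1>0$ so small that $\psi$ is $\frac12$-Lipschitz for $d_\mu$. Let $w_h$ solve \eqref{eq:stat} with $g_0=e^{-\psi/h}$, and set
\[
\phi_h=-h\log w_h,\qquad\phi_0(x)=\min_{y\in\pr\Omega}\bigl(\psi(y)+d_\mu(x,y)\bigr).
\]
For $w=e^{-\phi/h}$ we have
\begin{equation}\label{eq:HJ}
\Dp w-\kappa\epsilon w^m=\kappa w^m\cH(\phi),\qquad\cH(\phi)=\gamma|\nabla\phi|^p-\epsilon-\frac h{p-1}\Dp\phi .
\end{equation}
Thus functions with $\cH\le0$ are lower barriers for $\phi_h$, and functions with $\cH\ge0$ are upper barriers. An affine upper barrier shows that $e^{-C/h}\le w_h\le1$.

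The next result is a vanishing viscosity expansion of the type studied in \cite{FS}.

\begin{prop}\label{prop:wkb}
There is a neighbourhood $G$ of $\ell([0,r])$ in $\overline\Omega$ on which $\phi_0$ is smooth, $|\nabla\phi_0|=\mu$, and $\phi_h\to\phi_0$ with all derivatives. Along $\ell$, the vector $\nabla\phi_0$ is a positive multiple of $\ell'$.
\end{prop}

\begin{proof}
\emph{Step 1: the limit.} For $x$ on $\ell$, the minimum defining $\phi_0(x)$ is attained only at $y_0$, and only along $\ell$. The second variation is the nonnegative index form of $\pr\Omega$ plus the Hessian of $\psi$. It is positive definite, because a nonzero null vector of the index form is a Jacobi field that does not vanish at $y_0$. Hence the characteristics of $|\nabla\phi|=\mu$, $\phi|_{\pr\Omega}=\psi$, give coordinates $(y,t)$ near $\ell$, in which $\phi_0=\psi(y)+t$.

Put $\zeta=\phi_0+K|y-y_0|^2$. For large $K$ and $r_1>r$ close to $r$, the lens $\{\zeta\le r_1\}$ is compact in this coordinate neighbourhood. On it, $\nabla\phi_0\cdot\nabla\zeta=\mu^2$. Fix $r_2\in(r,r_1)$. Solving transport equations along the characteristics gives, for every $N$, a smooth function $\phi^N=\phi_0+h\phi^{(1)}+\dots+h^N\phi^{(N)}$ on the lens. It equals $\psi$ on $\pr\Omega$, and $\cH(\phi^N)=O(h^{N+1})$.

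\emph{Step 2: $\phi_h\ge\phi_0-o(1)$ uniformly.} Choose $k>2$ with $(k-1)(p-1)>1$. Fix a small $\vartheta>0$, and then a large $L$. Let $(\hat x,\hat y)\in\overline\Omega\times\R^n$ minimize
\[
\phi_h(x)-(1-\vartheta)\phi_0(y)+L|x-y|^k .
\]
Minimality in $y$ gives $Lk|\hat x-\hat y|^{k-1}\le(1-\vartheta)\mu(\hat y)$. Put $\chi(x)=-L|x-\hat y|^k-|x-\hat x|^k$. Then $\phi_h-\chi$ has a strict minimum at $\hat x$, and $|\nabla\chi(\hat x)|\le(1-\vartheta/2)\mu(\hat x)$. By the choice of $k$, $\Dp\chi$ is continuous near $\hat x$, and its value there is bounded independently of $h$. So $\cH(\chi)<0$ near $\hat x$ for small $h$.

If $\hat x\in\Omega$, comparison in a small ball contradicts the strict minimum. Hence $\hat x\in\pr\Omega$, where $\phi_h=\phi_0\ge0$. It follows that $\phi_h\ge(1-\vartheta)\phi_0-CL^{-1/(k-1)}$.

\emph{Step 3: sharp barriers.} On the lens put $\chi^\pm=\phi^N\pm(h^N\phi_0+\Theta_\pm(\zeta))$, where
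\[
\Theta_+(\zeta)=\frac{(\zeta-r_2)_+^{2N+2}}{r_1-\zeta},\qquad\Theta_-(\zeta)=\vartheta\,(\zeta-r_2)_+^{2N+2},
\]
and $\vartheta>0$ is small and fixed. Writing $\Theta=\Theta_\pm$, we have
\begin{align*}
\pm\gamma\bigl(|\nabla\chi^\pm|^p-|\nabla\phi^N|^p\bigr)&\ge c\,(h^N+\Theta')(1+\Theta')^{p-1},\\
|\Dp\chi^\pm-\Dp\phi^N|&\le C(h^N+\Theta'+\Theta'')(1+\Theta')^{p-2}.
\end{align*}
Considering $\zeta-r_2\le\sqrt h$ and $\zeta-r_2>\sqrt h$ separately gives $h\Theta''\le Ch^{N+1}+C\sqrt h\,\Theta'(1+\Theta')$. Thus $\pm\cH(\chi^\pm)\ge0$ for small $h$. On the boundary of the lens $\chi^-\le\phi_h\le\chi^+$, by Step 2 and the blow-up of $\Theta_+$. Therefore $|\phi_h-\phi^N|\le Ch^N$ on $\{\zeta<r_2\}$.

Finally, near each point $x_1$, rescale space by $h$ and time by $h^p$, and divide by $e^{-\phi^N(x_1)/h}$. Lemma~\ref{lem:small} applies uniformly to $e^{-\phi^N/h}$ and $w_h$. It gives $\phi_h-\phi^N=O(h^{N-k})$ in $C^k$ on a smaller lens $G$.
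\end{proof}

Put $t_*=\min(1,m)T/16$. Choose a smooth $\eta$ with $\eta(0)=0$, $\eta'(0)>0$, $0<\eta\le1$ on $(0,T]$, and $\eta=1$ on $[t_*,T]$. Let $U_h$ solve \eqref{eq:damped} with $F=0$, zero initial value and lateral value $\eta e^{-\psi/h}$. We write $O(e^{-\infty/h})$ for a quantity that is $O(e^{-K/h})$ for every $K$, locally with all derivatives.

\begin{prop}\label{prop:critmatched}
Let $I=(T/2,3T/4)$. Then $U_h/w_h=1+O(e^{-\infty/h})$ on $\overline I\times G$. If $\mathcal C^{\pr\Omega,T}_{\epsilon,\gamma}=\mathcal C^{\pr\Omega,T}_{\tilde\epsilon,\tilde\gamma}$, then $U_h$ and $\tilde U_h$ are matched on $I$.
\end{prop}

\begin{proof}
Comparison gives $U_h\le w_h$. Choose $R$ with $x_1+R\ge1$ on $\overline\Omega$. For large $C$, the function $\exp(-C(x_1+R)t^{-1/(p-1)})$ is a subsolution of \eqref{eq:main} with zero initial value. Comparing a multiple of it with the solution $e^{\kappa t/m}U_h$ of \eqref{eq:main}, we find
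\[
U_h(t_*)\ge1/\delta_*,\qquad\delta_*=\exp(C/h+\kappa t_*/m).
\]

For $t\ge t_*$ put $\delta(t)=\delta_*e^{-\kappa(t-t_*)/2}$ and $Z=w_h^2/(w_h+\delta)$. Let $\varsigma=\delta/(w_h+\delta)\in(0,1)$. Then $Z$ is a convex increasing function of $w_h$, with $w_h\pr Z/\pr w_h=(1+\varsigma)Z$ and $\pr_tZ=\kappa\varsigma Z/2$. Hence
\[
\epsilon(\pr_t+\kappa)Z^m-\Dp Z\le\kappa\epsilon Z^m\bigl(1+m\varsigma/2-(1+\varsigma)^m\bigr)\le0 .
\]
Since $Z(t_*)\le1/\delta_*$, we get $U_h\ge Z\ge w_h-\delta$. For $t\ge T/4$ we have $\delta\le\exp(C/h-\kappa T/32)$. As $p>1$, this is $O(e^{-K/h})$ for every $K$. Lemma~\ref{lem:small}, rescaled as before, gives the first claim.

Property (M1) follows from Lemma~\ref{lem:scale}. For (M2), with $\delta$ now as in Definition~\ref{def:matched}, homogeneity shows that $(1\pm C\delta(1+t))U_h$ are barriers when $C$ is large.
\end{proof}

\section{Linearization and transfer of the data}\label{sec:lin}

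Let $U,\tilde U$ be matched on $I$, and let $G$ be regular for both. On $I\times G$ define
\[
LV=(\pr_t+\kappa)(m\epsilon U^{m-1}V)-\nabla\cdot(A[U]\nabla V),\qquad\|V\|_*=\sup_{t\in I}\int_Gm\epsilon U^{m-1}|V|\,dx .
\]
For functions with a tilde, we use $\tilde\epsilon$ and $\tilde U$ in the norm. Functions in $C_c^\infty(I\times G)$ need not vanish on $\pr\Omega$.

We shall use parabolic unique continuation \cite{SS}. Suppose that $|\pr_tv-a^{ij}\pr_i\pr_jv|\le C(|v|+|\nabla v|)$ locally on $I\times W$, with $W$ connected and $a$ smooth and positive definite. If $v$ vanishes on $I\times W'$ for a nonempty open set $W'\subset W$, or has zero Cauchy data on $I$ times an open piece of the boundary, then $v=0$.

\begin{prop}\label{prop:transfer}
\begin{enumerate}
\item[(a)] For $\varphi\in C_c^\infty(I\times G)$ there are $V,\tilde V\in C^\infty(I\times G)$ with $LV=\tilde L\tilde V=0$,
\[
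V=\tilde V=\varphi,\qquad\nu\cdot A[U]\nabla V=\nu\cdot\tilde A[\tilde U]\nabla\tilde V\qquad\text{on }I\times(G\cap\pr\Omega),
\]
and $\|V-\varphi\|_*\le\|L\varphi\|_{L^1}$, $\|\tilde V-\varphi\|_*\le\|\tilde L\varphi\|_{L^1}$.
\item[(b)] Let $W\subset G$ be connected and relatively open. Suppose that $W$ meets $\pr\Omega$, and that $\epsilon=\tilde\epsilon$, $\gamma=\tilde\gamma$ on $W$. Then $U=\tilde U$ on $I\times W$. If $F\in C_c^\infty(I\times G)$ vanishes outside $I\times W$, there are $V,\tilde V\in C^\infty(I\times G)$ with
\[
LV=\tilde L\tilde V=F,\qquad V=\tilde V\ \text{ on }I\times W,\qquad\|V\|_*,\ \|\tilde V\|_*\le\|F\|_{L^1}.
\]
\end{enumerate}
In both parts, $V$ and $\tilde V$ vanish at all times before the support of $\varphi$ or $F$.
\end{prop}

\begin{proof}
By (M2) and Lemma~\ref{lem:small}, the quotients $(U[\delta\varphi,0]-U)/\delta$ and $(U[0,\delta F]-U)/\delta$ are locally bounded with all derivatives in $I\times G$ as $\delta\to0$. Along a sequence they converge to functions $V^\varphi$ and $V_F$ that solve the linearized equations. We take the same sequence for both pairs of coefficients. The last assertion of the proposition follows from uniqueness for \eqref{eq:damped}.

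The function $U[\delta\varphi,0]-\delta\varphi$ has lateral value $g_0$, and solves \eqref{eq:damped} with source $-\delta L\varphi+O(\delta^2)$. Compare it with $U[0,\delta F]$ by Proposition~\ref{prop:comp}, divide by $\delta$, and use Fatou's lemma. This gives
\begin{equation}\label{eq:L1}
\|V^\varphi-\varphi-V_F\|_*\le\|F+L\varphi\|_{L^1},
\end{equation}
and likewise with tildes. The case $F=0$, together with (M1), proves (a). The case $\varphi=0$ gives the bounds in (b).

In (b), $U$ and $\tilde U$ are noncritical solutions of one equation on $I\times W$, with the same Cauchy data. Unique continuation gives $U=\tilde U$ there, and so $L=\tilde L$. Fix $V_F$ and $\tilde V_F$. For $\varphi\in C_c^\infty(I\times W)$, define $V^\varphi$ and $\tilde V^\varphi$ along a further subsequence. By (a) and unique continuation, they agree on $I\times W$. Hence \eqref{eq:L1} yields
\[
\sup_t\int_Wm\epsilon U^{m-1}|V_F-\tilde V_F|\,dx\le2\|F+L\varphi\|_{L^1}.
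\]

It remains to show that the functions $L\varphi$ are dense in $L^1(I\times W)$. Suppose that $v\in L^\infty(I\times W)$ annihilates them. Extend the coefficients smoothly across $W\cap\pr\Omega$, and extend $v$ by zero. Then $L^*v=0$ in the enlarged set. So $v$ is smooth, and it vanishes by unique continuation.
\end{proof}

\section{A local inverse problem for the linearized equation}\label{sec:local}

Let $M$ be a smooth bounded domain, and let $\Sigma_0\Subset\Sigma_1$ be neighbourhoods of a point $x_0$ in $\pr M$. For small $h>0$, consider the Dirichlet realization in $L^2(M,\rho\,dx)$ of
\[
P=-\rho^{-1}\nabla\cdot A_h\nabla+h^{-1}q_h .
\]
Here $\rho$ is smooth and positive, $A_h$ is symmetric, and $q_h\ge1$. We assume that $A_h\to A_0>0$ and $q_h\to q_0$ in $C^\infty(\overline M)$. Let $d$ be the distance in $\overline M$ of the metric $\met=\rho A_0^{-1}$. Let $Y^f$ solve $(\pr_s+P)Y=0$ with zero initial value and lateral value $f$, and put $\Lambda f=\nu\cdot A_h\nabla Y^f$. We write $\theta=\sigma h$, where $\sigma\in(0,1/2)$ is fixed.

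Local parabolic estimates and the Gaussian bound for the heat kernel give the following standard inequality. Let $D'\Subset D$ be open sets, and let $y$ be smooth and vanish near $s=0$. Then, on the time interval $[0,2\theta]$ and for each $k$,
\begin{equation}\label{eq:gauss}
\|y\|_{C^k(D'\cap M)}\le Ch^{-N}\Bigl(e^{-c/\theta}\|y\|_{L^1(D\cap M)}+\|(\pr_s+P)y\|_{C^N(D\cap M)}+\|y\|_{C^N(D\cap\pr M)}\Bigr).
\end{equation}
The exponent $c$ does not depend on $\sigma$. The same estimate holds in the interior, without the last term. It also holds after an $O(e^{-\infty/h})$ time-dependent change of the coefficients.

Let $\tilde P$ be a second family of the same kind. Let $\Psi$ send the point with boundary normal coordinates $(y,t)$ for $\met$ to the point with the same coordinates for $\tilde\met$.

\begin{thm}\label{thm:local}
Suppose that, for some $\sigma,c,N$ and all small $h$,
\begin{equation}\label{eq:hyp}
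\|(\Lambda-\tilde\Lambda)f\|_{L^\infty((0,2\theta)\times\Sigma_1)}\le e^{-c/h}\|f\|_{C^N},\qquad f\in C_c^\infty((0,2\theta)\times\Sigma_0).
\end{equation}
\begin{enumerate}
\item[(a)] Then $\Psi^*\tilde\met=\met$ and $\tilde q_0\circ\Psi=q_0$ near $x_0$.
\item[(b)] Suppose also that $A_h=A_0$, $\tilde A_h=\tilde A_0$ and $q_h=\tilde q_h=1$. Let $z,\tilde z\in C^\infty(\overline M)$ solve $\nabla\cdot A_0\nabla z=k\rho z$ and $\nabla\cdot\tilde A_0\nabla\tilde z=k\tilde\rho\tilde z$, with the same constant $k$. If they have the same Dirichlet and conormal data on $\Sigma_1$, then $\Psi^*(\tilde z^2\tilde\rho\,dx)=z^2\rho\,dx$ near $x_0$.
\end{enumerate}
\end{thm}

\subsection{From the heat equation to the wave equation}

Put $E=e^{-\theta P}$, and let $P^0=P-h^{-1}q_h$. Duhamel's formula and the Gaussian bound give $E=e^{-\sigma q_0}e^{-\theta P^0}+o(1)$ in operator norm. Consequently, for fixed $\chi\in L^2$ and open $O$,
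\begin{equation}\label{eq:E}
E\chi\to e^{-\sigma q_0}\chi,\qquad\limsup_{h\to0}\|\mathbf 1_OE\|\le\exp(-\sigma\inf_Oq_0).
\end{equation}
Between sets at positive distance, $E$ is $O(e^{-c/h})$.

For $r_0>0$, define $\cT:L^2((0,r_0)\times\Sigma_0)\to L^2(M,\rho\,dx)$ through its adjoint:
\begin{equation}\label{eq:T}
\cT^*\chi=-\nu\cdot A_h\nabla u,\qquad u(\tau)=P^{-1/2}\sin(\tau\sqrt P)E\chi .
\end{equation}
Thus $\cT f$ is a smoothed wave generated by the boundary control $f$. The norm of $\cT$ is $O(h^{-N})$.

\begin{lem}\label{lem:gram}
Assume \eqref{eq:hyp}. If $r_0$ is small and $\Sigma_0$ is shrunk, then
\[
\|\cT^*\cT-\tilde\cT^*\tilde\cT\|+\|\cT^*E^2\cT-\tilde\cT^*\tilde E^2\tilde\cT\|=O(e^{-c/h}).
\]
In the situation of Theorem~\ref{thm:local}(b), also $\|\cT^*z-\tilde\cT^*\tilde z\|=O(e^{-c/h})$.
\end{lem}

\begin{proof}
Let $\lambda_j,e_j$ be the eigenvalues and normalized eigenfunctions of $P$, and put $e_j^\nu=-\nu\cdot A_h\nabla e_j$. The kernel
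\[
H(s,y,y')=\sum_je^{-s\lambda_j}e_j^\nu(y)e_j^\nu(y')
\]
is holomorphic in $s$. For $\operatorname{Re}s\ge\theta/4$, it and its first derivatives are $O(h^{-N})$. At times after the support of $f$, the function $-\Lambda f$ is the integral of $H(s-s',y,y')$ against $f(s',y')$.

Take for $f$ an approximate identity of width $e^{-c'/h}$ near $(0,y')$, with $c'$ small. Then \eqref{eq:hyp} gives $H-\tilde H=O(e^{-c/h})$ for $s\in[\theta,3\theta/2]$. Apply the two constants theorem in the variable $s/\theta$. We obtain $H-\tilde H=O(e^{-c_1/h})$ on the discs $|s-j\theta|\le\theta/2$, $j=1,2,4$, for some $c_1>0$.

The kernel of $\cT^*\cT$ is
\[
\sum_je^{-2\theta\lambda_j}\frac{\sin(\tau\sqrt{\lambda_j})\sin(\tau'\sqrt{\lambda_j})}{\lambda_j}e_j^\nu(y)e_j^\nu(y')=\sum_{l\ge0}c_l(\tau,\tau')\,\pr_s^lH(2\theta,y,y'),
\]
where $|c_l|\le(2r_0)^{2l+2}/(2l+2)!$. By Cauchy's estimates, the difference of the two kernels is at most
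\[
Ce^{-c_1/h}\sum_l\frac{l!}{(2l)!}\Bigl(\frac{8r_0^2}\theta\Bigr)^l\le Ce^{-c_1/h+8r_0^2/\theta}.
\]
We choose $8r_0^2<\sigma c_1$. For $\cT^*E^2\cT$, replace $2\theta$ by $4\theta$.

For the last claim, Green's formula gives
\[
\Bigl(\frac{d}{ds}+\frac1h-k\Bigr)\la Y^f,z\ra=\int_{\pr M}\bigl(z\Lambda f-f\,\nu\cdot A_0\nabla z\bigr).
\]
The integral over $\pr M\setminus\Sigma_1$ is exponentially small by \eqref{eq:gauss}. So \eqref{eq:hyp} shows that $\la Y^f,z\ra-\la\tilde Y^f,\tilde z\ra=O(e^{-c/h})\|f\|_{C^N}$. Now repeat the argument with $\sum_je^{-s\lambda_j}\la z,e_j\ra e_j^\nu(y)$ in place of $H$, expanding at $s=\theta$.
\end{proof}

\subsection{Domains of influence}

We quote the stability estimate of Bosi, Kurylev and Lassas for Tataru's theorem, with their exponent taken to be $9/10$.

\begin{thm}[{\cite[Theorem 1.1 and Proposition 2.4]{BKL}}]\label{thm:BKL}
Let $\mathcal P=\pr_\tau^2-a^{jk}\pr_j\pr_k+\text{(lower order terms)}$ be a wave operator with $\tau$-independent coefficients on a bounded domain $O$. Let $\Phi$ be smooth, with $a^{jk}\pr_j\Phi\,\pr_k\Phi-(\pr_\tau\Phi)^2\ge c>0$. Let $v\in H^1(O)$, with $\mathcal Pv\in L^2(O)$, vanish on a connected open set $\Upsilon\supset\{\Phi>\Phi_1\}\neq\emptyset$. Suppose that $O_a=\{\Phi_0<\Phi<\Phi_1\}\setminus\overline\Upsilon$ is nonempty, connected and at positive distance from $\pr O$. Then
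\[
\|v\|_{L^2(O_a)}\le C\|v\|_{H^1(O)}\Bigl[\log\Bigl(1+\frac{\|v\|_{H^1(O)}}{\|\mathcal Pv\|_{L^2(O)}}\Bigr)\Bigr]^{-9/10}.
\]
The constant depends on the coefficients only through $c$, the ellipticity bounds, the $C^1$ norm of $a^{jk}$, and the supremum of the lower order coefficients.
\end{thm}

For open $S\subset\Sigma_0$ and $r\le r_0$, let $\cT_{S,r}$ be the restriction of $\cT$ to controls supported in $(0,r)\times S$. Put
\[
M(S,r)=\{x\in\overline M:d(x,S)<r\},\qquad\alpha=\exp(-h^{-9/10}).
\]

\begin{lem}\label{lem:influence}
\begin{enumerate}
\item[(a)] If $r'>r$, then $\|\mathbf 1_{M\setminus M(S,r')}\cT_{S,r}\|=O(e^{-c/h})$.
\item[(b)] If $\|\chi_h\|\le1$ and $\|\cT_{S,r}^*\chi_h\|\le\alpha$, then $E\chi_h\to0$ in $L^2$ on compact subsets of $M(S,r)\cap(M\cup S)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\chi$ vanishes on $M(S,r')$, then $E\chi$ and its derivatives are exponentially small on $M(S,(r+r')/2)$. Finite speed of propagation in \eqref{eq:T} gives (a).

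For (b), let $u$ be as in \eqref{eq:T} with $\chi=\chi_h$. It is odd in $\tau$, and $\pr_\tau u(0)=E\chi_h$. Conservation of energy and the spectral theorem give
\begin{equation}\label{eq:energy}
\|\nabla u\|+h^{-1/2}\|u\|\le C,\qquad\|\pr_\tau^ku\|\le C_kh^{-(k-1)/2}.
\end{equation}
Every Sobolev norm of $u$ is bounded by a power of $1/h$. By interpolation, the conormal derivative of $u$ is $O(\alpha^{1/2})$ in $C^2$ on compact subsets of $(-r,r)\times S$. After subtracting a function of that size, we may therefore extend $u$ by zero across $S$. We extend the coefficients smoothly.

Introduce a further space variable $\omega$. The function $v=ue^{i\omega/\sqrt h}$ is bounded in $H^1$, and
\[
\mathcal Pv=O(\alpha^{1/3}),\qquad\mathcal P=\pr_\tau^2-\rho^{-1}\nabla\cdot A_h\nabla-q_h\pr_\omega^2 .
\]
The coefficients of $\mathcal P$ are bounded uniformly in $h$.

Let $x\in M(S,r)\cap(M\cup S)$. Choose a smooth embedded curve of length $l<r$ that starts outside $\overline M$, crosses $\pr M$ once, transversally and in $S$, and ends slightly beyond $x$. Use Fermi coordinates $(x_1,x')$ for $\met$ along it, and include $\omega$ among the variables $x'$. Fix $\beta\in(l/r,1)$, and set
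\[
\Phi=l-x_1-\beta\sqrt{\tau^2+\vartheta^2}-K|x'|^2
\]
on the tube $O=\{|\tau|<r,\ 0<x_1<l+\vartheta,\ |x'|^2<2l/K\}$. For large $K$ and small $h$, we have $a^{jk}\pr_j\Phi\,\pr_k\Phi\ge(1+\beta^2)/2$, while $|\pr_\tau\Phi|\le\beta$. The function $v$ vanishes on $\Upsilon=\{x_1<l_*\}$ for some $l_*>0$.

For small $\vartheta$, Theorem~\ref{thm:BKL} applies with $\Phi_0=0$ and $\Phi_1=l-l_*/2$. It shows that $u=O(h^{81/100})$ in $L^2$ near $(0,x)$. Interpolating in $\tau$ with \eqref{eq:energy}, we bound $\pr_\tau u(0)$ in $L^2$ near $x$ by
\[
Ch^{\frac{81}{100}(1-\frac3{2k})-\frac{3(k-1)}{4k}} .
\]
For large $k$ this tends to zero.
\end{proof}

Define $\Pi_{S,r}=\cT_{S,r}\cT_{S,r}^*(\cT_{S,r}\cT_{S,r}^*+\alpha^2)^{-1}$. Then $0\le\Pi_{S,r}\le1$ and $\|\cT_{S,r}^*(1-\Pi_{S,r})\|\le\alpha$. Moreover $\Pi_{S,r}\chi=\cT_{S,r}f$ with $\|f\|\le\|\chi\|/\alpha$. Every power of $1/\alpha$ is $o(e^{c/h})$. So, for bounded families $\chi_h$,
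\begin{equation}\label{eq:Pi}
\begin{aligned}
\Pi_{S,r}\chi_h&\to0&&\text{outside }M(S,r'),\text{ for each }r'>r,\\
E(1-\Pi_{S,r})\chi_h&\to0&&\text{locally in }M(S,r)\cap(M\cup S).
\end{aligned}
\end{equation}

\subsection{Recovery of the metric, the potential and the density}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $x$ have boundary normal coordinates $(y,t)$, with $y$ near $x_0$ and $t>0$ small. Put $\tilde x=\Psi(x)$. For small $\vartheta$, let $S$ be the $\vartheta$-neighbourhood of $y$ in $\pr M$, and let $r=t+2\vartheta$. Fix a function $\chi$ of norm one, supported in the $\vartheta$-ball about $x$.

By \eqref{eq:Pi} and duality, $(1-\Pi_{S,r})E\chi\to0$. Write $\Pi_{S,r}E\chi=\cT f$ as above, and put $\tilde\chi=\tilde\cT f$. Lemma~\ref{lem:gram} and \eqref{eq:E} give
\begin{equation}\label{eq:norms}
\cT f\to e^{-\sigma q_0}\chi,\qquad\|\tilde\chi\|\to\|e^{-\sigma q_0}\chi\|,\qquad\|\tilde E\tilde\chi\|\to\|e^{-2\sigma q_0}\chi\|>0 .
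\end{equation}

We claim that, if $M(S',r')$ is at positive distance from $\operatorname{supp}\chi$, then
\begin{equation}\label{eq:claim}
\tilde E\tilde\chi\to0\quad\text{locally in }\tilde M(S',r')\cap(M\cup S').
\end{equation}
Indeed, write $\tilde\Pi_{S',r'}\tilde\chi=\tilde\cT f'$ with $\|f'\|=O(1/\alpha)$. By Lemma~\ref{lem:gram}, $\cT f'$ is bounded, and
\[
\la\tilde\Pi_{S',r'}\tilde\chi,\tilde\chi\ra=\la\cT f',\cT f\ra+o(1)=\la\cT f',e^{-\sigma q_0}\chi\ra+o(1).
\]
This tends to zero by Lemma~\ref{lem:influence}(a). Hence $\tilde\Pi_{S',r'}\tilde\chi\to0$, and \eqref{eq:claim} follows from \eqref{eq:Pi}.

Apply the claim with $(S',r')=(\Sigma_0,t-2\vartheta)$, and apply Lemma~\ref{lem:influence}(a) to $\tilde\chi$. It follows that $\tilde E\tilde\chi\to0$ outside
\[
O_\vartheta=\tilde M(S,t+3\vartheta)\cap\{\tilde d(\cdot,\pr M)>t-3\vartheta\}.
\]
These sets shrink to $\tilde x$ as $\vartheta\to0$. By \eqref{eq:E} and \eqref{eq:norms},
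\[
\|e^{-2\sigma q_0}\chi\|\le\exp(-\sigma\inf_{O_\vartheta}\tilde q_0)\,\|e^{-\sigma q_0}\chi\| .
\]
Letting $\vartheta\to0$ gives $\tilde q_0(\tilde x)\le q_0(x)$. By symmetry, equality holds.

Next let $y'\in\pr M$ be near $y$, and suppose that $\tilde d(\tilde x,y')<r'<d(x,y')$. Take a small neighbourhood $S'$ of $y'$, and a small $\vartheta$. Then \eqref{eq:claim} gives $\tilde E\tilde\chi\to0$ on $O_\vartheta$ as well, contrary to \eqref{eq:norms}. By symmetry, $\tilde d(\Psi(x),y')=d(x,y')$. As $y'$ varies, the differentials at $x$ of these functions fill an open part of the unit cosphere, both for $\met$ and for $\Psi^*\tilde\met$. The two metrics therefore agree, which proves (a).

For (b), restrict $\cT$ to controls supported in $((0,t+\vartheta)\times S)\cup((0,t-\vartheta)\times\Sigma_0)$, and form $\Pi$ as before. Put $O=M(S,t+\vartheta)\cup M(\Sigma_0,t-\vartheta)$, whose boundary has measure zero. Lemma~\ref{lem:influence} applies to both pieces, and $E\to e^{-\sigma}$ strongly. Thus $\Pi z\to\mathbf 1_Oz$ weakly, and
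\[
\int_Oz^2\rho\,dx=\lim_{h\to0}\la\Pi z,z\ra=\lim_{h\to0}\bigl\la(\cT^*\cT+\alpha^2)^{-1}\cT^*z,\cT^*z\bigr\ra .
\]
By Lemma~\ref{lem:gram}, the last limit is the same for the two operators. Subtract the corresponding identity for $M(\Sigma_0,t-\vartheta)$. By (a), the smooth measures $z^2\rho\,dx$ and $\Psi^*(\tilde z^2\tilde\rho\,dx)$ then give equal mass to $M(S,t+\vartheta)\setminus M(\Sigma_0,t-\vartheta)$. These sets have positive measure and shrink to $x$, so the densities agree at $x$.
\end{proof}

\section{The parabolic inverse problem}\label{sec:proofs}

\subsection{Localization}

Let $(U,\tilde U)$ be either the pair of Proposition~\ref{prop:statmatched} or the $h$-dependent pair of Proposition~\ref{prop:critmatched}. Let $G$ be regular for both, and let $x_0\in G$. There are two configurations.
\begin{enumerate}
\item[(B)] $x_0\in\pr\Omega$. Then $M$ coincides with $\Omega$ near $x_0$.
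\item[(I)] $x_0\in\Omega$ lies on the boundary of a ball $B\subset W$, with $W$ as in Proposition~\ref{prop:transfer}(b). Then $M$ coincides with $\R^n\setminus\overline B$ near $x_0$.
\end{enumerate}
In both, $M$ is a small smooth domain with $\overline M\subset G$. The sets $G,W,B,M$ do not depend on $h$. We fix $t_0\in I$ and put $L$ in the form used in Section~\ref{sec:local}.

For the stationary pair, $h$ is an auxiliary parameter. We set $t=t_0+s$ and
\begin{equation}\label{eq:gauge1}
\rho=m\epsilon w^{m-1},\qquad A_h=A[w],\qquad q_h=1,\qquad a=e^{(1/h-\kappa)s}.
\end{equation}
Then $L(ay)=a\rho(\pr_s+P)y$.

For the pair of Proposition~\ref{prop:critmatched}, we set $t=t_0+h^{p-2}s$, which lies in $I$ for $0\le s\le h$ and small $h$. We put
\begin{equation}\label{eq:gauge2}
\begin{gathered}
\rho=(p-1)\epsilon,\qquad A_h=A[\phi_h],\qquad q_h=q_*+\frac{p(2-p)}{4(p-1)}\frac{\Dp\phi_h}\epsilon,\\
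a=U^{1-p/2}\exp\Bigl(\frac{q_*s}h-\frac{p^2s}{4h^2}\Bigr).
\end{gathered}
\end{equation}
The constant $q_*$ is common to both operators, and is chosen so that $q_h,\tilde q_h\ge1$. If $U$ is replaced by $w=w_h$, then $Lw=0$ by homogeneity, and
\[
wL(wz)=h^{2-p}\bigl(\rho w^p\pr_sz-\nabla\cdot(w^pA_h\nabla z)\bigr).
\]
The substitution $z=w^{-p/2}y$ produces the potential $\rho^{-1}w^{-p/2}\nabla\cdot(A_h\nabla w^{p/2})$. Since $A_h\nabla\phi_h=(p-1)\gamma J(\nabla\phi_h)$ and $\cH(\phi_h)=0$, this potential equals
\[
\frac{p^2\gamma|\nabla\phi_h|^p}{4h^2\epsilon}-\frac{p\,\Dp\phi_h}{2h\epsilon}=\frac{p^2}{4h^2}+\frac{q_h-q_*}h .
\]

In both cases, therefore,
\[
L(ay)=a'(\pr_s+P+R)y ,
\]
where $R$ has coefficients $O(e^{-\infty/h})$. For $0\le s\le h$, the positive factors $a,a'$, their reciprocals and their derivatives are $O(e^{C/h})$.

\begin{lem}\label{lem:localize}
In both configurations, \eqref{eq:hyp} holds for small $\Sigma_0\Subset\Sigma_1$ and small $\sigma$.
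\end{lem}

\begin{proof}
Let $D$ be a small ball about $x_0$ that contains $\overline{\Sigma_1}$. Call an error \emph{negligible} if it is $O(e^{C/h-c/\theta})\|f\|_{C^N}$, with $c,C$ independent of $\sigma$. For small $\sigma$, such an error satisfies the bound in \eqref{eq:hyp}.

In configuration (B), apply Proposition~\ref{prop:transfer}(a) to a smooth extension of $af$. Put $y=V/a$ and $\tilde y=\tilde V/\tilde a$. Both have lateral value $f$, since $a=\tilde a$ on $\pr\Omega$, and both have $L^1$ norm $O(e^{C/h})\|f\|_{C^N}$. By \eqref{eq:gauss}, $y-Y^f$ and $\tilde y-\tilde Y^f$ are negligible in $C^1$ near $\Sigma_1$.

The quantity $\nu\cdot A[U]\nabla U$ is $p-1$ times the flux of $U$, so it is the same for both solutions. Hence $\nu\cdot A[U]\nabla y=\nu\cdot\tilde A[\tilde U]\nabla\tilde y$. Finally, $A[U]$ equals $A_h$ in the stationary case, and equals $h^{2-p}U^{p-2}(A_h+O(e^{-\infty/h}))$ in the other. Thus $(\Lambda-\tilde\Lambda)f$ is negligible on $\Sigma_1$.

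In configuration (I), extend $Y^f$ smoothly across $\pr B$ by a linear extension operator in $x$. Let $F$ be $a'(\pr_s+P)Y^f$ times a cutoff that equals one on $[0,2\theta]\times D$ and is supported near that set. Then $F$ is smooth and vanishes outside $B$. Apply Proposition~\ref{prop:transfer}(b), and define $y,\tilde y$ as before. In $D$ we have
\[
(\pr_s+P+R)(y-Y^f)=-RY^f .
\]
By the interior form of \eqref{eq:gauss}, $y-Y^f$ is negligible in every $C^k$ norm on smaller balls. On $\overline B\cap D$ we have $\tilde y=y$ and $\tilde A[\tilde U]=A[U]$. So the Cauchy data of $\tilde y$ on $\pr M$, near $\Sigma_1$, are $(f,\Lambda f)$ up to negligible errors. Applying \eqref{eq:gauss} to $\tilde y-\tilde Y^f$ in $M$ finishes the proof.
\end{proof}

\subsection{Removal of the diffeomorphism}

\begin{lem}\label{lem:conformal}
Let $v,\tilde v$ be smooth and noncritical near $x_0$ in $\overline M$. Suppose that $\met^{-1}$ and $\tilde\met^{-1}$ are positive scalar multiples of $A[v]$ and $\tilde A[\tilde v]$. If $\Psi^*\tilde\met=\met$ and $\tilde v\circ\Psi=v$, then $\Psi$ is the identity near $x_0$.
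\end{lem}

\begin{proof}
Write $\met^{-1}=\lambda\,(I+(p-2)\nabla v\otimes\nabla v/|\nabla v|^2)$. Then
\[
\met^{-1}-\frac{p-2}{p-1}\,\frac{\met^{-1}dv\otimes\met^{-1}dv}{\met^{-1}(dv,dv)}=\lambda I .
\]
The map $\Psi$ carries the left side to the corresponding tensor for $(\tilde\met,\tilde v)$. So $\Psi$ is conformal for the Euclidean metric. It fixes a piece of $\pr M$ pointwise and preserves its sides.

If $n=2$, then $\Psi$ is holomorphic, and $\Psi(z)-z$ vanishes on a boundary arc, hence identically. If $n\ge3$, then $\Psi$ is a M\"obius map by Liouville's theorem. A M\"obius map that fixes a piece of hypersurface pointwise is the identity or a reflection in a sphere or hyperplane. A reflection would exchange the sides.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:partial}]
Fix $\kappa>0$ and $g_0$, and let $w,\tilde w$ be the matched pair of Proposition~\ref{prop:statmatched}. We first show that, in either configuration,
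\begin{equation}\label{eq:agree}
(\epsilon,\gamma,w)=(\tilde\epsilon,\tilde\gamma,\tilde w)\quad\text{near }x_0\text{ in }\overline M .
\end{equation}
By Lemma~\ref{lem:localize}, Theorem~\ref{thm:local} applies to \eqref{eq:gauge1}. In its part (b) we may take $z=\tilde z=1$. We may also take $z=w$ and $\tilde z=\tilde w$, since
\[
\nabla\cdot(A[w]\nabla w)=\frac{(p-1)\kappa}m\,\rho w .
\]
Thus $\Psi^*\tilde\met=\met$, $\Psi^*(\tilde\rho\,dx)=\rho\,dx$ and $\tilde w\circ\Psi=w$. Lemma~\ref{lem:conformal} shows that $\Psi$ is the identity. Hence $w=\tilde w$, $\rho=\tilde\rho$ and $A[w]=\tilde A[\tilde w]$, which is \eqref{eq:agree}.

Let $O$ be a component of $G(w)\cap\Omega$. By Lemma~\ref{lem:components}(a), its closure contains a point $y\in G(w)\cap\Gamma$. The functions $w$ and $\tilde w$ have the same boundary value and flux, so $y\in G(\tilde w)$. Configuration (B) gives equality of the triples in \eqref{eq:agree} on a small neighbourhood $W_0$ of $y$ in $\overline\Omega$. Consider the points of $O\cup W_0$ near which the triples agree, and let $W$ be the component of this set that contains $y$.

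Suppose that $W$ does not contain $O$. Then there is a ball $B\subset W$ whose boundary contains a point $x_0\in O\setminus W$. By $C^1$ continuity, $x_0\in G(\tilde w)$. So we are in configuration (I), with $G$ the union of $W$ and a small ball about $x_0$. By \eqref{eq:agree}, the triples agree on a full neighbourhood of $x_0$. Then $x_0\in W$, a contradiction.

The coefficients therefore agree on $G(w)\cap\Omega$. By Lemma~\ref{lem:components}(b) they agree on $\{w>0\}$. Letting $\kappa\to0$ and using Lemma~\ref{lem:components}(c), we conclude that they agree on $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
By Theorem~\ref{thm:partial}, we may assume that $m=p-1$, so that $p\ne2$. Let $\mathcal K\subset\overline\Omega$ be the closure of the set where $(\epsilon,\gamma)\ne(\tilde\epsilon,\tilde\gamma)$, and suppose that it is nonempty. Choose $x_0\in\mathcal K$ minimizing $r=d_\mu(x_0,\pr\Omega)$, and let $\ell$ be a shortest geodesic from $\pr\Omega$ to $x_0$.

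The two metrics agree on $\{d_\mu(\cdot,\pr\Omega)<r\}$. Hence $\ell$ is also a shortest geodesic to the boundary for $\tilde\mu$. Apply Section~\ref{sec:critical} to both pairs of coefficients, with the same $\psi$ and a common neighbourhood $G$ of $\ell$.

If $r=0$, we are in configuration (B). If $r>0$, let $W$ be the component of $G\cap\{d_\mu(\cdot,\pr\Omega)<r\}$ that contains $\ell([0,r))$. For small $\vartheta$, it contains the geodesic ball of radius $\vartheta$ about $\ell(r-\vartheta)$. So it contains a Euclidean ball $B$ whose boundary meets $\ell$ orthogonally at $x_0$. This is configuration (I).

By Lemma~\ref{lem:localize} and Theorem~\ref{thm:local}(a), applied to \eqref{eq:gauge2},
\[
\Psi^*\tilde\met=\met,\qquad\tilde q_0\circ\Psi=q_0,\qquad\text{where}\quad\met^{-1}=\frac1{(p-1)\mu^2}\Bigl(I+(p-2)\frac{\nabla\phi_0\otimes\nabla\phi_0}{|\nabla\phi_0|^2}\Bigr).
\]
Both $\phi_0$ and $\tilde\phi_0\circ\Psi$ solve $|d\phi|_\met=1$, with characteristics that enter $M$ transversally near $x_0$. They agree on $\pr M$ near $x_0$, because $U_h=\tilde U_h$ there and $-h\log U_h\to\phi_0$. Uniqueness for this Cauchy problem gives $\tilde\phi_0\circ\Psi=\phi_0$. By Lemma~\ref{lem:conformal}, $\Psi$ is the identity. Hence $\phi_0=\tilde\phi_0$ and $\mu=\tilde\mu$ near $x_0$ in $\overline M$.

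Since $p\ne2$, the identity $q_0=\tilde q_0$ says that $\epsilon^{-1}\Dp\phi_0=\tilde\epsilon^{-1}\Delta_{p,\tilde\gamma}\phi_0$. As $\gamma/\epsilon=\tilde\gamma/\tilde\epsilon$, this reduces to
\[
\nabla\phi_0\cdot\nabla\log(\gamma/\tilde\gamma)=0 .
\]
We also have $\gamma=\tilde\gamma$ on $\pr M$ near $x_0$. In configuration (I) this is already known. In configuration (B), equality of the fluxes gives $\gamma J(\nabla\phi_0)\cdot\nu=\tilde\gamma J(\nabla\phi_0)\cdot\nu$ in the limit $h\to0$, and $\pr_\nu\phi_0\ne0$.

Integrating along $\nabla\phi_0$, we obtain $\gamma=\tilde\gamma$, and then $\epsilon=\tilde\epsilon$, near $x_0$ in $\overline M$. In either configuration the coefficients now agree on a neighbourhood of $x_0$ in $\overline\Omega$. This contradicts $x_0\in\mathcal K$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AL} H. W. Alt and S. Luckhaus. Quasilinear elliptic-parabolic differential equations. \emph{Math. Z.}, 183:311--341, 1983.

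\bibitem{ALP} R. Anttila, P. Lindqvist, and M. Parviainen. Uniqueness of sign-changing solutions to Trudinger's equation. arXiv:2602.04748, 2026.

\bibitem{Be} M. I. Belishev. An approach to multidimensional inverse problems for the wave equation. \emph{Dokl. Akad. Nauk SSSR}, 297:524--527, 1987.

\bibitem{BKL} R. Bosi, Y. Kurylev, and M. Lassas. Stability of the unique continuation for the wave operator via Tataru inequality and applications. \emph{J. Differential Equations}, 260:6451--6492, 2016. arXiv:1506.04318.

\bibitem{CK} B. Canuto and O. Kavian. Determining coefficients in a class of heat equations via boundary measurements. \emph{SIAM J. Math. Anal.}, 32:963--986, 2001.

\bibitem{CF} C. I. C\^arstea and A. Feizmohammadi. Two uniqueness results in the inverse boundary value problem for the weighted $p$-Laplace equation. arXiv:2405.04123, 2024.

\bibitem{CG} C. I. C\^arstea and T. Ghosh. Inverse boundary value problems for certain doubly nonlinear parabolic and elliptic equations. arXiv:2603.08297, 2026.

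\bibitem{CGN} C. I. C\^arstea, T. Ghosh, and G. Nakamura. An inverse boundary value problem for the inhomogeneous porous medium equation. arXiv:2105.01368, 2021.

\bibitem{CGU} C. I. C\^arstea, T. Ghosh, and G. Uhlmann. An inverse problem for the porous medium equation with partial data and a possibly singular absorption term. arXiv:2108.12970, 2021.

\bibitem{CM} A. Cianchi and V. G. Maz'ya. Second-order $L^2$-regularity in nonlinear elliptic problems. arXiv:1703.07446, 2017.

\bibitem{DS} L. Damascelli and B. Sciunzi. Regularity, monotonicity and symmetry of positive solutions of $m$-Laplace equations. \emph{J. Differential Equations}, 206:483--515, 2004.

\bibitem{DiB} E. DiBenedetto. \emph{Degenerate Parabolic Equations}. Springer, 1993.

\bibitem{FS} W. H. Fleming and P. E. Souganidis. Asymptotic series and the method of vanishing viscosity. \emph{Indiana Univ. Math. J.}, 35:425--447, 1986.

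\bibitem{IL} H. Ishii and P.-L. Lions. Viscosity solutions of fully nonlinear second-order elliptic partial differential equations. \emph{J. Differential Equations}, 83:26--78, 1990.

\bibitem{KKL} A. Katchalov, Y. Kurylev, and M. Lassas. \emph{Inverse Boundary Spectral Problems}. Chapman \& Hall/CRC, 2001.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, and N. N. Ural'tseva. \emph{Linear and Quasi-linear Equations of Parabolic Type}. American Mathematical Society, 1968.

\bibitem{Lie} G. M. Lieberman. Boundary regularity for solutions of degenerate elliptic equations. \emph{Nonlinear Anal.}, 12:1203--1219, 1988.

\bibitem{LL} C.-L. Lin and Y.-H. Lin. A rigidity result for the weighted $p$-Laplace equation in higher dimensions. arXiv:2610.05866, 2026.

\bibitem{Ok} L. Oksanen. Solving an inverse problem for the wave equation by using a minimization algorithm and time-reversed measurements. \emph{Inverse Probl. Imaging}, 5:731--744, 2011.

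\bibitem{Ot} F. Otto. $L^1$-contraction and uniqueness for quasilinear elliptic-parabolic equations. \emph{J. Differential Equations}, 131:20--38, 1996.

\bibitem{QXZZ} D. Qiu, X. Xu, Y. Zhao, and T. Zhou. On an inverse boundary value problem for the weighted $p$-Laplace equation. arXiv:2612.07881, 2026.

\bibitem{SZ} M. Salo and X. Zhong. An inverse problem for the $p$-Laplacian: boundary determination. \emph{SIAM J. Math. Anal.}, 44:2474--2495, 2012.

\bibitem{SS} J.-C. Saut and B. Scheurer. Unique continuation for some evolution equations. \emph{J. Differential Equations}, 66:118--139, 1987.

\bibitem{Sa} O. Savin. Small perturbation solutions for elliptic equations. \emph{Comm. Partial Differential Equations}, 32:557--578, 2007.

\bibitem{Si} B. Simon. A new approach to inverse spectral theory, I. Fundamental formalism. \emph{Ann. of Math.}, 150:1029--1057, 1999.

\bibitem{Ta} D. Tataru. Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem. \emph{Comm. Partial Differential Equations}, 20:855--884, 1995.

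\end{thebibliography}

\end{document}
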